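\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}_\chi}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\done}{\hfill$\Box$}

\title{Statistics of the zeros of almost every Dirichlet $L$-function\\ beyond the diagonal approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Montgomery's theorem gives the pair correlation of the zeros of an individual $L$-function of degree one at frequencies $|\alpha|\le1$, where only diagonal terms contribute. Assuming the generalised Riemann hypothesis, this paper passes that barrier for almost every individual Dirichlet $L$-function whose conductor is a small power of the height. The formula of Bogomolny and Keating is proved for these $L$-functions, with its off-diagonal term, all of its arithmetic factors and a power saving, in a range that reaches $|\alpha|<12/11$. In particular the Alternative Hypothesis fails for almost all of them.

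Section 2 proves the main tool, a matrix form of the large sieve on almost all short intervals. Section 3 applies it to zeros, and shows that for the Riemann zeta function itself the formula is equivalent to the Hardy--Littlewood prime pair conjecture. Section 4 evaluates the variance of generalised primes in short intervals for almost all twists, and confirms for them the difference between degree one and higher degree predicted by Bui, Keating and Smith.

\section*{Notation}
\begin{itemize}
\item $p$ is a prime, $e(x)=\exp(2\pi ix)$, $c_q(r)$ is Ramanujan's sum and $\gamma_0$ is Euler's constant. The Fourier transform is $\hat f(u)=\int f(x)\exp(-iux)\,dx$.
\item $\mathcal X(Q)$ is the set of primitive characters $\chi$ with conductor $Q<q\le2Q$. It has $\asymp Q^2$ members, and $\E$ is the average over it. The letter $q$ always denotes the conductor of $\chi$.
\item $\langle\,\cdot\,\rangle$ is the mean of a periodic function on $\Z$. The operator and Hilbert--Schmidt norms of a matrix are $\|\cdot\|$ and $\|\cdot\|_2$.
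\item $\rho$ is a fixed smooth even function, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$.
\item $0<\epsilon<1/3$ is fixed, $\delta>0$ depends only on $\epsilon$, and $C$ is absolute. Both $\delta$ and $C$ may change from line to line. Implied constants may depend on $\epsilon$ and on other fixed data. $A\lesssim B$ means that $A\ll_\eta Q^\eta B$ for every $\eta>0$.
\end{itemize}

\section{Introduction}
Two statistics are introduced first, one for zeros and one for primes. In both, the conjectured behaviour goes beyond what is known at the point where correlations between distinct primes begin to matter.

\subsection{The $2$-point correlation statistic}
The Riemann hypothesis for Dirichlet $L$-functions (GRH) is assumed throughout. Let $\frac12+i\gamma$ run over the non-trivial zeros of $L(s,\chi)$, with multiplicity, and fix a real smooth function $\omega$ with compact support in $(0,\infty)$. The statistic to be studied is
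\begin{equation}
P(f,T;\chi)=\sum_{\gamma,\gamma'}\omega\Big(\frac{\gamma+\gamma'}{2T}\Big)f(\gamma-\gamma').
\end{equation}
Its value was predicted by Bogomolny and Keating, in \cite{BK96} for $q=1$ and in \cite{BK13} in general, to be
\begin{equation}
P^{BK}(f,T;q)=\int\omega(t/T)\Big(f(0)\,d^{mean}(t;q)+\int f(x)R_2(x,t;q)\,dx\Big)dt.
\end{equation}
Here $d^{mean}(t;q)=\frac1{2\pi}\log\frac{qt}{2\pi}$ and $R_2=(d^{mean})^2+R_2^d+R_2^o$. The diagonal and off-diagonal contributions, whose sum is regular at $x=0$, are
\begin{equation}
R_2^d=\frac1{2\pi^2}\Re\,G_q(ix),\qquad R_2^o=\frac1{2\pi^2}\Re\Big(\Big(\frac{qt}{2\pi}\Big)^{-ix}Z_q(ix)\Big),
\end{equation}
where $G_q(s)$ is the continuation of $\sum_{(n,q)=1}\Lambda(n)^2n^{-1-s}$, $Z_q(s)=\zeta(1+s)\zeta(1-s)A_q(s)$, and
\begin{equation}
A_q(s)=\prod_{p\nmid q}\Big(1-\frac{(1-p^{-s})^2}{(p-1)^2}\Big)\prod_{p\mid q}\frac{(1-p^{s-1})(1-p^{-s-1})}{(1-1/p)^2}.
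\end{equation}
For $q=1$ Conrey and Snaith \cite{CS} derived the same expression from the ratios conjecture.

Fix positive constants $C_0,C_1,\ldots$, and let $\mathcal T(X)$ be the class of real even $f$ for which $\hat f$ is smooth, is supported in $[-\log X,\log X]$ and satisfies $|\hat f^{(j)}|\le C_j$. Write $X=(qT)^\alpha$. For $\alpha<1$ the off-diagonal term contributes nothing beyond its singularity at $x=0$. For fixed $q$ the method of Montgomery \cite{Mon} treats this range, and gives the leading order at $\alpha=1$. No asymptotic formula is known for $\alpha>1$ without a conjecture on prime pairs, as in \cite{Chan}. It is not even known how to exclude the Alternative Hypothesis, according to which nearly all normalised differences $\gamma-\gamma'$ lie close to $\frac12\Z$ \cite{Bal}. Lagarias and Rodgers \cite{LR} showed that this hypothesis is compatible with all the higher correlations found by Rudnick and Sarnak \cite{RS}.

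The formula for $R_2^o$ was obtained from the Hardy--Littlewood conjecture
\begin{equation}\label{HL}
\sum_{n\le X}\Lambda(n+r)\Lambda(n)\chi(n+r)\overline{\chi(n)}=\fS_q(r)X+o(X)\qquad(r\ne0),
\end{equation}
in which
\begin{equation}\label{Sq}
\fS_q(r)=\frac{q\,c_q(r)}{\phi(q)^2}\prod_{p\nmid q}\Big(1+\frac{c_p(r)}{(p-1)^2}\Big).
\end{equation}
For $q=1$ Smith \cite{Smi} and Keating and Smith \cite{KS} reversed the calculation heuristically. See also \cite{CK}.

\subsection{Generalised primes in short intervals}
Let $F$ be either $\zeta$ or the $L$-function of a fixed unitary cuspidal representation of $GL(d)/\mathbb Q$ with $d=\deg(F)\ge2$. Its polar order $m(F)$ is then $1$ or $0$ respectively. Write $-F'/F(s)=\sum\Lambda(n;F)n^{-s}$. For $d\ge2$ it is assumed that $|\Lambda(n;F)|\le d\Lambda(n)$, as holds for the Ramanujan tau function and for elliptic curves, and GRH is understood to include $F\otimes\overline F$ and the twists of $F$ by Dirichlet characters. Put
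\begin{equation}
Var^{fix}(X,h;F,\chi)=\frac1X\int_1^X\Big|\sum_{x<n\le x+h}\Lambda(n;F)\chi(n)\Big|^2dx.
\end{equation}
Extending \cite{GM} and \cite{MS}, Bui, Keating and Smith \cite{BKS,Smi} deduced from pair correlation conjectures that such variances have two regimes. For short $h$ the variance is about $h\log X$. For long $h$ it is about $h(d\log\frac Xh+\log\mathfrak q-d(\gamma_0+\log2\pi))$, where $\mathfrak q$ is the conductor. For a twist by $\chi$ the two expressions cross near $h=qX^{1-1/d}$.

\subsection{Families and individual $L$-functions}
More is known after averaging over $\chi$. For low-lying zeros \"Ozl\"uk \cite{Oz}, and Chandee, Lee, Liu and Radziwi\l\l\ \cite{CLLR}, obtained the limiting pair correlation for $\alpha<2$, and Chandee and Lee \cite{CL} treated higher correlations. An average does not determine the behaviour of a typical member, however, since deviations of opposite signs may cancel. The usual remedy is to compute the variance of $P(f,T;\chi)$ over the family. This involves Dirichlet polynomials of length $X^2$ and an average of size $Q^2T^2$, so the ordinary large sieve again stops at $\alpha=1$.

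\subsection{Outline of results in this paper}
Section 3 contains the following results on individual $L$-functions.

\subsubsection*{Theorem 1}
\emph{Assume GRH. If $2\le Q\le M\le Q^{-\epsilon}\min(Q^{4/3},T^{1/2})$, then}
\[
\E\sup_{f\in\mathcal T(TM)}\big|P(f,T;\chi)-P^{BK}(f,T;q)\big|\ll TQ^{-\delta}(\log T)^C.
\]

In the next statement ``almost all'' allows $O(Q^{2-c})$ exceptions in $\mathcal X(Q)$, where $c>0$ depends on the fixed data.

\subsubsection*{Theorem 2}
\emph{Assume GRH. Fix $0<\sigma<\frac12$, let $Q=T^\sigma\to\infty$, and put}
\[
\alpha(\sigma)=\frac{1+\min(4\sigma/3,\,1/2)}{1+\sigma}>1,\qquad x_{\gamma\gamma'}=(\gamma-\gamma')\frac{\log QT}{2\pi}.
\]
\emph{Each of the following holds for almost all $\chi$.}
\begin{enumerate}
\item[(a)] \emph{If $\int\omega\ne0$, and $g$ is fixed, real and even with $\hat g$ smooth and compactly supported in $|u|<2\pi\alpha(\sigma)$, then}
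\[
\frac{\sum_{\gamma,\gamma'}\omega\big(\frac{\gamma+\gamma'}{2T}\big)g(x_{\gamma\gamma'})}{\sum_\gamma\omega(\gamma/T)}=g(0)+\int g(x)\Big(1-\Big(\frac{\sin\pi x}{\pi x}\Big)^2\Big)dx+o(1).
\]
\item[(b)] \emph{For some $c=c(\sigma)>0$, at least $cT\log T$ pairs $\gamma,\gamma'\in[T,2T]$ have $|x_{\gamma\gamma'}|\le1/c$ and $\operatorname{dist}(x_{\gamma\gamma'},\frac12\Z)\ge c$. Thus the Alternative Hypothesis fails for $L(s,\chi)$ at height $T$.}
\item[(c)] \emph{For fixed $\eta>0$, a proportion at least $1-1/(3\alpha(\sigma)^2)-\eta$ of the zeros with $\gamma\in[T,2T]$ are simple.}
\end{enumerate}

The same section makes the inversion of \cite{Smi,KS} rigorous.

\subsubsection*{Theorem 3}
\emph{Assume the Riemann hypothesis and let $q=1$. Then \eqref{HL} holds for every $r\ne0$ if and only if, for every $\omega$, every choice of the $C_j$ and every fixed $M\ge1$,}
\[
\sup_{f\in\mathcal T(TM)}\big|P(f,T;1)-P^{BK}(f,T;1)\big|=o(T).
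\]

Section 4 treats the variance.

\subsubsection*{Theorem 4}
\emph{Assume GRH. If $Q\ge2$, $1\le h\le Q^{4/3-\epsilon}$ and $X\ge h(h+Q)^2Q^\epsilon$, then}
\[
\E\Big|\frac{Var^{fix}(X,h;F,\chi)}h-V\Big|\ll Q^{-\delta}(\log X)^C,\qquad V=\log X-1+m(F)\sum_{0<|r|<h}\Big(1-\frac{|r|}h\Big)\fS_q(r).
\]
\emph{Here $V$ may be replaced by $\log X-1$ if $\deg(F)\ge2$ or $h\le Q^{1-\epsilon}$. It may be replaced by $\log(qX/h)-\gamma_0-\log2\pi$ if $F=\zeta$ and $h\ge Q^{1+\epsilon}$.}

\subsubsection*{Remarks}
The largest range in Theorem 2 is $\alpha(3/8)=12/11$, where part (c) gives $311/432=0.7199\ldots$. For comparison, Xu \cite{Xu} obtains $0.7127\ldots$ for $\zeta$ on the Riemann hypothesis. Larger proportions are known on average for low-lying zeros \cite{CLLR}.

Theorem 1 detects the off-diagonal term as soon as $Q$ exceeds a fixed power of $\log T$. Nothing is proved about the pair correlation conjecture for a fixed $L$-function, and Theorem 3 shows that the analogue of Theorem 1 for $\zeta$ would contain the twin prime conjecture.

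The constant $-1$ in the first regime of Theorem 4 differs from the value $-(3+8\log2)/6$ given in \cite{Smi}. The difference can be traced to the replacement of $\log x$ by $\log X$ on $[X,2X]$ in Section 3.2 there.

The new ingredient is Lemma A. Instead of squaring the error for each $\chi$, it is multiplied by a sign. This gives a quadratic form in the primes of a short interval, with a matrix that does not involve the primes. As the interval moves, different moduli contribute almost independently, so the matrix usually has small norm. Traces on short intervals were used for a different operator by Helfgott and Radziwi\l\l\ \cite{HR}, and the count of denominators goes back to Montgomery and Vaughan \cite{MV}. Lemma C adapts the method of Kaczorowski, Perelli and Pintz \cite{KPP}; see also \cite{MRT}.

\section{Arithmetic correlations associated to almost all twists}
In this section $Q$ is large and $H\ge1$ is an integer. With $H_1=H+Q$, it is assumed that
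\begin{equation}\label{range}
H_1\ll Q^{4/3-\epsilon},\qquad X\gg HH_1^2Q^\epsilon.
\end{equation}
The large sieve \cite[Chapter 7]{IK} is used in the following form. If the points $\xi$ are $\Delta$-separated modulo $1$ and $n$ runs over $N$ consecutive integers, then
\begin{equation}\label{LS}
\sum_n\Big|\sum_\xi z_\xi e(n\xi)\Big|^2\le(N+\Delta^{-1})\sum_\xi|z_\xi|^2.
\end{equation}

\subsection{Characters on almost all short intervals}
Since $\chi$ is primitive, its expansion by Gauss sums gives
\begin{equation}\label{gauss}
\chi(m)\overline{\chi(n)}=\frac1q\sum_{a,b\bmod q}\overline{\chi(a)}\chi(b)\,e\Big(\frac{am-bn}q\Big).
\end{equation}
For $\ell\mid q$ let $K_{\chi,\ell}(m,n)$ be the sum of the terms in which $(a-b)/q$ has denominator $\ell$ in lowest terms. Let $K^>_\chi$ be the sum of $K_{\chi,\ell}$ over $\ell>Q^{\epsilon/10}$.

\subsubsection*{Lemma A}
\emph{For any $\theta_\chi\in[-1,1]$, the Hermitian matrices}
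\[
D(x)=\Big(\sum_{\chi\in\mathcal X(Q)}\theta_\chi K^>_\chi(x+u,x+v)\Big)_{1\le u,v\le H}
\]
\emph{satisfy $\sum_{|x|\le X}\|D(x)\|\ll XQ^{2-\delta}$, the sum being over integers $x$.}

\paragraph{Proof}
Let $D_\ell(x)$ be the contribution of the $K_{\chi,\ell}$. By dyadic subdivision it is enough to treat
\[
D=\sum_{R<\ell\le2R}D_\ell,\qquad Q^{\epsilon/10}\le R\le2Q.
\]

\emph{A factorisation.} Let $U_\ell$ be the matrix with columns $(e(ua/q))_{1\le u\le H}$, indexed by the reduced fractions $a/q$ modulo $1$ with $\ell\mid q$ and $Q<q\le2Q$. These fractions are $\ell/4Q^2$-separated, so \eqref{LS} gives
\[
\|U_\ell\|^2\ll\lambda,\qquad\text{where }\lambda=H+Q^2/R.
\]
For each $q$ consider the matrix, indexed by reduced residues,
\[
N_q(x)=\Big(\frac1q\sum_{\chi\text{ of conductor }q}\theta_\chi\overline{\chi(a)}\chi(b)\,e\Big(\frac{(a-b)x}q\Big)\Big)_{a,b}.
\]
The vectors $(\overline{\chi(a)}e(ax/q))_a$ are orthogonal with squared length $\phi(q)$, so $\|N_q(x)\|\le1$. Averaging $N_q(x+kj)$ over $j$ retains exactly the entries for which the denominator of $(a-b)/q$ divides $k$. By M\"obius inversion over $k\mid\ell$, the part with denominator exactly $\ell$ has norm $\lesssim1$. Placing these parts along the diagonal of a block matrix $B_\ell(x)$ gives
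\begin{equation}\label{factor}
D_\ell(x)=U_\ell B_\ell(x)U_\ell^*,\qquad\|B_\ell(x)\|\lesssim1.
\end{equation}

\emph{Moments over a full period.} As a function of $x$, $D_\ell$ involves only frequencies with denominator $\ell$. Hence $\langle\tr D_{\ell_1}\cdots D_{\ell_{2\nu}}\rangle=0$ unless every prime dividing one of the $\ell_j$ divides another. In that case $\ell_1\cdots\ell_{2\nu}$ is squarefull, which leaves $\lesssim R^\nu$ tuples for fixed $\nu$. Each trace is $\lesssim H\lambda^{2\nu}$ by \eqref{factor}, so
\begin{equation}\label{high}
\langle\tr D^{2\nu}\rangle\lesssim HR^\nu\lambda^{2\nu}.
\end{equation}

For large $R$ a sharper fourth moment is needed, namely
\begin{equation}\label{fourth}
\langle\tr D^4\rangle\lesssim H\lambda^2Q^4.
\end{equation}
For given $q$ and $q'$, the difference $a/q-a'/q'$ represents each multiple of $1/[q,q']$ modulo $1$ at most $(q,q')$ times. By orthogonality,
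\[
\sum_{a,a'}\Big|\sum_{u\le H}e\Big(u\Big(\frac aq-\frac{a'}{q'}\Big)\Big)\Big|^2\le H^2(q,q')+Hqq'.
\]
This is summed over $\ell\mid q$ and $\ell'\mid q'$, using $(mn,k)\le(m,k)(n,k)$ and the bound $\sum_{n\le N}(n,k)\lesssim N$ for $k\le2Q$. The result is
\begin{equation}\label{HS}
\|U_\ell^*U_{\ell'}\|_2^2\lesssim\frac{HQ^4}{R^2}\Big(1+\frac{H(\ell,\ell')}{Q^2}\Big).
\end{equation}
By \eqref{factor} and cyclicity, $\tr D_{\ell_1}D_{\ell_2}D_{\ell_3}D_{\ell_4}$ is the trace of a product of the four $B_{\ell_j}$ and the four matrices $U_{\ell_j}^*U_{\ell_{j+1}}$, with indices modulo $4$. Any two of the latter may be bounded in Hilbert--Schmidt norm and the other two in operator norm, by $O(\lambda)$.

Apply \eqref{HS} to the two with the smallest values of $(\ell_j,\ell_{j+1})$, and let $g$ be the larger of those two values. Three of the four greatest common divisors are at least $g$, and two of these divide the same $\ell_j\le2R$. Thus three of the $\ell_j$ have a common divisor $z\ge g^2/2R$. Since $HR^{1/2}\ll Q^2$, it follows that
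\[
|\tr D_{\ell_1}D_{\ell_2}D_{\ell_3}D_{\ell_4}|\lesssim\lambda^2HQ^4R^{-2}z^{1/2}.
\]
A squarefull multiple of $z^3$ is the product of $z^3$, a number composed of primes dividing $z$, and a squarefull number coprime to $z$. Hence there are $\lesssim R^2z^{-3/2}$ quadruples for each $z$. Summing over $z\le2R$ proves \eqref{fourth}.

\emph{Moments over $|x|\le X$.} The entries of $D(x)^\nu$ have rational frequencies with denominators at most $(2R)^\nu$. Since $\|D\|^{2\nu}\le\tr D^{2\nu}=\|D^\nu\|_2^2$, applying \eqref{LS} to each entry gives
\[
\mathcal M_\nu:=\frac1X\sum_{|x|\le X}\Big(\frac{\|D(x)\|}{Q^2}\Big)^{2\nu}\ll\Big(1+\frac{R^{2\nu}}X\Big)\frac{\langle\tr D^{2\nu}\rangle}{Q^{4\nu}}.
\]
If $R\ge H_1^{1/2}Q^{\epsilon/10}$, then \eqref{fourth} and \eqref{range} give
\[
\mathcal M_2\lesssim\Big(1+\frac{R^4}X\Big)\Big(\frac{H^3}{Q^4}+\frac H{R^2}\Big)\ll\frac{H^3}{Q^4}+\frac H{R^2}+\frac{HH_1^2}X\ll Q^{-\epsilon/5}.
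\]
Otherwise $\lambda\ll Q^2/R$ and $R\le H_1^{3/5}$. There is then an integer $\nu\ll1/\epsilon$ with $H_1^{6/5}\le R^\nu\le H_1^{9/5}$, and \eqref{high} gives
\[
\mathcal M_\nu\lesssim\frac H{R^\nu}+\frac{HR^\nu}X\ll Q^{-1/5}.
\]
In either case H\"older's inequality completes the proof. \done

\medskip
For a finitely supported function $w$ on $\Z$ put $\|w\|_A=\int_0^1|\sum_rw(r)e(-r\beta)|\,d\beta$, so that $|w(r)|\le\|w\|_A$. If $w(r)=W(r/z)$ for $r\ne0$ and $w(0)=0$, where $W$ is continuous, then $\|w\|_A\ll\int|\hat W|$ uniformly in $z>0$.

\subsubsection*{Lemma B}
\emph{If $|b_n|\le1$ and $w$ is supported on $|r|\le H$, then}
\[
\E\Big|\sum_rw(r)\sum_{1\le n\le X}b_{n+r}\overline{b_n}K^>_\chi(n+r,n)\Big|\ll\|w\|_AXQ^{-\delta}.
\]

\paragraph{Proof}
Taking real and imaginary parts, the absolute value may be replaced by a factor $\theta_\chi=\pm1$. On the support of $w$,
\[
1=\frac1H\big((2H-|r|)_+-(H-|r|)_+\big).
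\]
Insert this identity and write $w(r)$ as an integral of $e(r\beta)$, at the cost of a factor $\|w\|_A$. The factor $e(r\beta)$ is absorbed by replacing $b_n$ with $b_ne(n\beta)$. Now $(H-|r|)_+$ counts the integers $x$ for which $n$ and $n+r$ both lie in $(x,x+H]$. For each such $x$ the sum over $\chi$, $n$ and $r$ is a sesquilinear form with matrix $D(x)$, evaluated at vectors of length at most $H^{1/2}$. It is therefore at most $H\|D(x)\|$. The same applies with $2H$ in place of $H$, and Lemma A gives the result. \done

\subsection{The small denominators}
Write $a_n=\Lambda(n;F)$, with $a_n=0$ for $n\le0$. This sequence will be compared with the periodic model
\[
b_n=m(F)\frac{\mathcal P}{\phi(\mathcal P)}1_{(n,\mathcal P)=1}=m(F)\sum_{k\mid\mathcal P}\frac{\mu(k)}{\phi(k)}c_k(n),\qquad\mathcal P=\prod_{p\le X}p,
\]
which satisfies $b_n\ll\log X$. GRH enters through the standard consequence of the explicit formula \cite[Chapter 5]{IK}
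\begin{equation}\label{GRH}
\sum_{n\le Y}a_n\psi(n)n^{it}=m(F)1_{\psi=\psi_0}\int_1^Yx^{it}\,dx+O\big(Y^{1/2}\log^2(kY(2+|t|))\big),
\end{equation}
valid for $Y\ge1$, real $t$ and every character $\psi$ modulo $k$.

\subsubsection*{Lemma C}
\emph{If $\xi$ is rational with denominator $\ell$, then}
\[
\sum_{|r|\le H}\Big|\sum_{n\le X}a_{n+r}\overline{a_n}e(n\xi)-X\big\langle b_{n+r}b_ne(n\xi)\big\rangle\Big|\ll\ell XH^{3/4}(\log X)^C.
\]

\paragraph{Proof}
\emph{A mean square.} For $\psi$ modulo $k\le X$ let $\varrho$ be the measure $\sum a_n\psi(n)\delta_n-m(F)1_{\psi=\psi_0}dx$, and put $S_\psi(\beta)=\int_{(1,X]}e(\beta x)\,d\varrho(x)$. It is first shown that
\begin{equation}\label{ms}
\int_{-B}^B|S_\psi(\beta)|^2d\beta\ll XB(\log X)^6\qquad(1/X\le B\le1).
\end{equation}
Split $(1,X]$ into $O(\log X)$ intervals $I\subset(N,2N]$. By duality and Minkowski's inequality it suffices to prove that $|\int_IG\,d\varrho|^2\ll XB(\log X)^4$ whenever $G(x)=\int_{-B}^Bg(\beta)e(\beta x)\,d\beta$ with $\int|g|^2=1$.

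Let $G_1(u)$ be $G(e^u)$ multiplied by a fixed smooth cutoff in $e^u/N$ that equals $1$ on $[1,2]$, and put $Y=1+NB$. Plancherel's formula gives $\int|G|^2=1$ and $\int|G'|^2\ll B^2$, and hence
\[
\int|\hat G_1(t)|^2(1+t^2/Y^2)\,dt\ll1/N.
\]
On $I$ there is the representation $G(x)=\frac1{2\pi}\int\hat G_1(t)x^{it}dt$. The Cauchy--Schwarz inequality and \eqref{GRH} now give
\[
\Big|\int_IG\,d\varrho\Big|^2\ll\frac1N\int\frac{N\log^4(X(2+|t|))}{1+t^2/Y^2}\,dt\ll XB(\log X)^4,
\]
as required.

\emph{Short arcs.} Let $J=\lfloor H^{1/2}\rfloor$ and
\[
a^\sharp_n=m(F)\sum_{k\le J}\frac{\mu(k)}{\phi(k)}c_k(n),\qquad S^\flat(\vartheta)=\sum_{1\le n\le X}(a_n-a_n^\sharp)e(n\vartheta).
\]
In the Farey dissection of order $J$, the arc $\vartheta=j/k+\beta$ contains $|\beta|\le1/(2kJ)$ and is contained in $|\beta|\le1/(kJ)$. On this arc
\[
\sum_{n\le X}a_ne(n\vartheta)=m(F)\frac{\mu(k)}{\phi(k)}\sum_{1\le n\le X}e(n\beta)+\frac1{\phi(k)}\sum_{\psi\bmod k}\tau(\bar\psi)\psi(j)S_\psi(\beta)+O((\log X)^2),
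\]
where the Gauss sums satisfy $|\tau(\bar\psi)|\le k^{1/2}$. In $S^\flat$ the first term cancels against one frequency of $a^\sharp$. The other fractions $j'/k'$ are at distance at least $1/(2k'J)$ from $\vartheta$, so they contribute $\ll\sum_{k'\le J}k'J/\phi(k')\ll H$. By \eqref{ms}, the square of the second term has integral $\ll XJ^{-1}(\log X)^6$ over the arc. Each arc has length at least $1/H$, and so
\begin{equation}\label{arc}
\int_I|S^\flat(\vartheta)|^2d\vartheta\ll XH^{-1/2}(\log X)^6\qquad\text{whenever }|I|=1/H.
\end{equation}

\emph{Correlations.} Let $\Phi(\vartheta)=\sum_r(1-|r|/2H)_+e(r\vartheta)$. Then $0\le\Phi(\vartheta)\ll H/(1+H^2\vartheta^2)$ for $|\vartheta|\le\frac12$. For any $S_1,S_2\in L^2(\mathbb R/\Z)$, expanding the square and using $2xy\le x^2+y^2$ gives
\begin{align}
\sum_{|r|\le H}\Big|\int S_1\overline{S_2}\,e(-r\vartheta)\,d\vartheta\Big|^2&\le2\iint|S_1(\vartheta)|^2|S_2(\vartheta')|^2\Phi(\vartheta-\vartheta')\,d\vartheta\,d\vartheta'\nonumber\\
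&\ll H\Big(\sup_{|I|=1/H}\int_I|S_1|^2\Big)\int|S_2|^2.\label{corr}
\end{align}
The Fourier coefficients of $a^\sharp$ have absolute sum at most $J$, and the non-zero frequencies of $a^\sharp_{n+r}a^\sharp_ne(n\xi)$ have denominators at most $J^2\ell$. Hence
\begin{equation}\label{sharp}
\sum_{1\le n\le X}a^\sharp_{n+r}a^\sharp_ne(n\xi)=X\langle a^\sharp_{n+r}a^\sharp_ne(n\xi)\rangle+O(H^2\ell).
\end{equation}
In particular both $a$ and $a^\sharp$ have sum of squares $O(X\log X)$ on $[1,X]$. Now replace $a$ by $a^\sharp$ in the sum in the lemma, one factor at a time. By \eqref{arc}, \eqref{corr} and the Cauchy--Schwarz inequality in $r$, this costs $O(XH^{3/4}(\log X)^C)$ in total. The terms with $n+r\notin[1,X]$, and the errors in \eqref{sharp}, are acceptable because $H^3\ll X$.

It remains to replace $a^\sharp$ by $b$ in the mean. Inequality \eqref{corr} also holds for periodic sequences, with the integrals replaced by sums over their frequencies. The squared Fourier coefficients of $b-a^\sharp$ in an interval of length $1/H$ sum to at most
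\[
\sum_{k\mid\mathcal P,\ k>J}\frac{1+k/H}{\phi(k)^2}\ll H^{-1/2}\log X,
\]
so the cost is the same as before. \done

\subsection{The Hardy--Littlewood conjecture summed over the shift}
Define
\begin{equation}\label{defE}
E(r,X;\chi)=\sum_{n\le X}a_{n+r}\overline{a_n}\chi(n+r)\overline{\chi(n)}-m(F)\fS_q(r)X.
\end{equation}
The next lemma bounds a sum of up to $Q^{4/3-\epsilon}$ such errors by less than the trivial bound for one of them.

\subsubsection*{Lemma D}
\emph{If $w$ is supported on $0<|r|\le H$, then}
\[
\E\Big|\sum_rw(r)E(r,X;\chi)\Big|\ll\|w\|_AXQ^{-\delta}(\log X)^C.
\]

\paragraph{Proof}
By \eqref{gauss}, $\langle\chi(n+r)\overline{\chi(n)}\rangle=c_q(r)/q$. The Chinese remainder theorem then shows that $\langle b_{n+r}b_n\chi(n+r)\overline{\chi(n)}\rangle$ is $m(F)$ times \eqref{Sq} with the product restricted to $p\le X$. This equals $m(F)\fS_q(r)(1+O(1/X))$. Since
\begin{equation}\label{Sbound}
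|\fS_q(r)|\le\frac{q|r|}{\phi(q|r|)}\ll\log(2q|r|),
\end{equation}
the mean may be substituted for $m(F)\fS_q(r)$ in \eqref{defE}.

Now decompose $\chi(n+r)\overline{\chi(n)}$ into the $K_{\chi,\ell}$, both in the sum and in the mean. Lemma B bounds the contribution of $K^>_\chi$ to the sum. It also bounds the contribution to the mean, on letting the length of summation tend to infinity with the sequence $b$ held fixed.

For $\ell\le R=Q^{\epsilon/10}$ write $K_{\chi,\ell}(n+r,n)=\sum_\xi\kappa_\chi(r,\xi)e(n\xi)$, where $\xi=c/q$ runs over the fractions modulo $1$ with denominator $\ell$. From \eqref{gauss},
\[
\kappa_\chi(r,c/q)=\frac1q\sum_{(a,q)=1}\chi(1-ca^{-1})\,e(ar/q).
\]
As $c$ is a multiple of $q/\ell$, the character value depends only on $a$ modulo $\ell$. Expanding it in additive characters modulo $\ell$, and using $|c_q(n)|\le(q,n)$, gives
\[
|\kappa_\chi(r,\xi)|\le\frac1q\sum_{j\bmod\ell}|c_q(r+jq/\ell)|\le\frac{\ell^2(q,r)}q.
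\]
There are at most $q$ characters for each $q$, at most $R^2$ values of $\xi$, and $\sum_{q\le2Q}(q,r)\lesssim Q$ for $0<|r|\le H$. By Lemma C the small denominators therefore contribute
\[
\lesssim\|w\|_AR^5Q^{-1}XH^{3/4}(\log X)^C\ll\|w\|_AXQ^{-\epsilon/4}(\log X)^C.
\]
\done

\section{Zero statistics of individual $L$-functions}
In this section $F=\zeta$ in \eqref{defE}.

\subsection{Zero statistics in terms of arithmetic correlations}
The Dirichlet series of $\fS_q$ is needed first. Expand \eqref{Sq} as $q\phi(q)^{-2}\sum_{(k,q)=1}\mu(k)^2\phi(k)^{-2}c_{qk}(r)$, and use the identities
\[
\sum_{r\ge1}\frac{c_n(r)}{r^s}=\zeta(s)n^{1-s}\prod_{p\mid n}(1-p^{s-1}),\qquad\Big(1+\frac{p^{1-s}-1}{(p-1)^2}\Big)\Big(1-\frac1{p^{1+s}}\Big)=1-\frac{(1-p^{-s})^2}{(p-1)^2}.
\]
For $\Re s>1$ this gives
\begin{equation}\label{DS}
\sum_{r\ge1}\frac{\fS_q(r)}{r^s}=q^{-s}\zeta(s)\zeta(1+s)A_q(s).
\end{equation}

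\subsubsection*{Lemma E}
\emph{Let $\chi$ be primitive with $1\le q\le T$, and assume the Riemann hypothesis for $L(s,\chi)$. If $1\le M\le T$ and $f\in\mathcal T(TM)$, then}
\[
P(f,T;\chi)-P^{BK}(f,T;q)=\frac T{2\pi^2}\sum_{r\ne0}\int_0^\infty\frac{\hat f(\log y)}y\,\hat\omega\Big(\frac{Tr}y\Big)\,d_yE(r,y;\chi)+O(M(\log T)^3).
\]

\paragraph{Proof}
\emph{The explicit formula.} For $q>1$ and $\hat g$ smooth with compact support \cite[Theorem 5.12]{IK},
\[
\sum_\gamma g(\gamma)=\int g(t)d_\chi(t)\,dt-\frac1{2\pi}\sum_n\frac{\Lambda(n)}{\sqrt n}\big(\chi(n)\hat g(\log n)+\overline{\chi(n)}\hat g(-\log n)\big),
\]
where $2\pi d_\chi(t)=\log\frac q\pi+\Re\frac{\Gamma'}\Gamma\big(\frac{2-\chi(-1)}4+\frac{it}2\big)$. For $q=1$ the terms $g(\pm i/2)$ are added on the right.

Define $\omega_1$ by $\hat\omega_1(\xi)=\hat\omega(\xi)\rho(\xi T^{-1/10})$. For every $B$,
\[
\omega(u)-\omega_1(u)\ll T^{-B}(1+|u|)^{-B},\qquad f(x)\ll(1+|x|)^{-B}\log T.
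\]
So $\omega$ and $\omega_1$ may be interchanged below with negligible error. The explicit formula is applied in both variables to $\omega_1(\frac{t_1+t_2}{2T})f(t_1-t_2)$, whose Fourier transform
\[
T\hat\omega_1(T(u_1+u_2))\,\hat f\big(\tfrac12(u_1-u_2)\big)
\]
has compact support. Only integers up to $2TM$ occur. When $q=1$ the additional terms are negligible, because $f(x\pm i/2)\ll T^2(1+|x|)^{-B}$, while $\omega_1(u)$ is bounded for $|\Im u|\le1/T$ and is $O(T^{-B})$ there when $\Re u$ is near $0$.

Put $t=(t_1+t_2)/2$ and $x=t_1-t_2$; the range $|x|>T^{1/2}$ is negligible. By Stirling's formula the product of the two densities $d_\chi$ contributes
\begin{equation}\label{arch}
\hat f(0)\int\omega(t/T)\,d^{mean}(t;q)^2dt+O((\log T)^3).
\end{equation}
The products of a density with a sum over $n$ are negligible, by repeated integration by parts in $t$. The terms containing $\hat\omega_1(\pm T\log mn)$ vanish. What remains is
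\[
\frac T{2\pi^2}\sum_{m,n}\frac{\Lambda(m)\Lambda(n)\chi(m)\overline{\chi(n)}}{\sqrt{mn}}\,\hat f(\log\sqrt{mn})\,\hat\omega_1\Big(T\log\frac mn\Big).
\]
With $m=n+r$, Taylor's theorem gives
\[
\frac{\hat f(\log\sqrt{mn})}{\sqrt{mn}}\hat\omega_1\Big(T\log\frac mn\Big)=\frac{\hat f(\log n)}n\hat\omega_1\Big(\frac{Tr}n\Big)+O\Big(\frac{1_{r\ne0}}{nT}\Big(1+\frac{T|r|}n\Big)^{-2}\Big),
\]
and the errors total $O(M(\log T)^2)$. By \eqref{defE}, it remains to show that $P^{BK}$ is the sum of the main term in \eqref{arch} and
\begin{equation}\label{main}
\frac T{2\pi^2}\Big(\hat\omega(0)\sum_{(n,q)=1}\frac{\Lambda(n)^2}n\hat f(\log n)+\int_0^\infty\hat f(\log y)\sum_{r\ne0}\fS_q(r)\hat\omega\Big(\frac{Tr}y\Big)\frac{dy}y\Big).
\end{equation}

\emph{The main term.} For $\Re s>0$ the Mellin transform of $\hat\omega(\xi)+\hat\omega(-\xi)$ is $2\Gamma(s)\cos(\frac{\pi s}2)\int\omega(u)u^{-s}du$. The functional equation reads $2\Gamma(s)\cos(\frac{\pi s}2)\zeta(s)=(2\pi)^s\zeta(1-s)$. Together with \eqref{DS} these give
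\[
T\sum_{r\ne0}\fS_q(r)\hat\omega\Big(\frac{Tr}y\Big)=\frac1{2\pi i}\int_{(2)}y^sZ_q(s)\int\omega(t/T)\Big(\frac{qt}{2\pi}\Big)^{-s}dt\,ds.
\]
Also $\int\hat f(\log y)y^{s-1}dy=2\pi f(-is)$ and $\hat f(\log n)=\frac1i\int_{(2)}f(-is)n^{-s}ds$. Therefore \eqref{main} equals
\[
\frac1{2\pi^2}\int\omega(t/T)\,\frac1i\int_{(2)}f(-is)\Big(G_q(s)+\Big(\frac{qt}{2\pi}\Big)^{-s}Z_q(s)\Big)ds\,dt.
\]
The function $G_q(s)-(\zeta'/\zeta)'(1+s)$ is holomorphic for $\Re s>-\frac12$, and $A_q(s)=1+O_q(s^2)$ near $0$. Thus $G_q(s)=s^{-2}+O_q(1)$ and $Z_q(s)=-s^{-2}+O_q(1)$ there. In $0\le\Re s\le2$ the bracket has polynomial growth, and its only singularity is a simple pole at $0$ with residue $2\pi d^{mean}(t;q)$. Move the contour to the imaginary axis. The half residue produces $f(0)d^{mean}(t;q)$. Since $f$ is even, the principal value produces $\int f(R_2^d+R_2^o)\,dx$. \done

\subsection{The $2$-point correlation statistic for almost all characters}
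Theorem 1 is now proved. Put $W(\xi)=\hat\omega(\xi)\rho(\xi Q^{-\epsilon/10})$. By \eqref{Sbound}, the rapid decay of $\hat\omega$ and $M\le Q^2$, replacing $\hat\omega$ by $W$ in Lemma E costs $O(TQ^{-1}(\log T)^C)$. The same trivial estimate proves the theorem when $Q$ is bounded. Integration by parts in $y$ then gives, uniformly in $f$,
\[
|P-P^{BK}|\ll T\sum_{j=0}^1\int_{TQ^{-\epsilon/10}}^{TM}\Big|\sum_{r\ne0}W_j\Big(\frac{Tr}y\Big)E(r,y;\chi)\Big|\frac{dy}{y^2}+\frac{T(\log T)^C}Q,
\]
where $W_0=W$ and $W_1(\xi)=\xi W'(\xi)$. Both functions satisfy $\int|\hat W_j|\ll1$.

For each $y$ the sum is over $|r|\le H=\lfloor yQ^{\epsilon/10}/T\rfloor$. The hypothesis on $M$ gives
\[
H+Q\le2MQ^{\epsilon/10}\le2Q^{4/3-\epsilon/2},\qquad H(H+Q)^2Q^{\epsilon/2}\le4yM^2Q^\epsilon/T\le4y.
\]
So \eqref{range} holds with $X=y$ and with $\epsilon/2$ in place of $\epsilon$. By Lemma D the average over $\chi$ of the absolute value is $O(yQ^{-\delta}(\log T)^C)$. Integrating over $y$ proves Theorem 1. \done

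\subsection{The limiting form of the $2$-point correlation statistic}
Theorem 2 is proved next.

\emph{Part (a).} Put $\mathcal L=\log QT$ and $f(x)=g(x\mathcal L/2\pi)$. For large $T$ this function lies in $\mathcal T(TM)$, for some $\epsilon$ and $M$ allowed in Theorem 1. By Markov's inequality, $P=P^{BK}+o(T)$ for almost all $\chi$.

The primes dividing $q$ contribute $O(\log q)$ to $G_q(ix)$, and $A_q(ix)=1+O(\min(1,x^2)\log q)$. Hence, for real $x$,
\[
R_2^d+R_2^o=\frac{\cos(2\pi x\,d^{mean}(t;q))-1}{2\pi^2x^2}+O((1+|x|)\log q).
\]
The error contributes $O(T)$ to $P^{BK}$. On the support of $\omega(t/T)$ the density is $d^{mean}=\mathcal L/2\pi+O(1)$, and $\sum_\gamma\omega(\gamma/T)\sim\frac{T\mathcal L}{2\pi}\int\omega$. Rescaling $x$ proves (a). By Plancherel's formula the limit in (a) is
\[
\mathcal G(g)=\hat g(0)+\int\hat g(2\pi a)\min(|a|,1)\,da.
\]

\emph{Part (b).} Take $0\le\omega\le1$ with support in $(1,2)$, and a non-zero smooth $\varphi\ge0$ with compact support in $(1,\alpha(\sigma))$. The function
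\[
g(x)=2\int\varphi(a)\big(\cos2\pi ax-\cos2\pi(2-a)x\big)\,da
\]
vanishes on $\frac12\Z$, whereas $\mathcal G(g)=2\int\varphi(a)(a-1)\,da>0$.

Choose an even $g_0\ge0$ with $g_0\ge1$ on $[-1,1]$ and with $\hat g_0$ smooth and supported in $(-2\pi,2\pi)$. Put
\[
g_1(x)=\sum_{j\in\Z}(2+|j|)\max_{|y-j|\le1}|g'(y)|\;g_0(x-j).
\]
Then (a) applies to $g_1$, and $|g(x)|\le g_1(x)\operatorname{dist}(x,\frac12\Z)/(1+|x|)$. So the pairs with $|x_{\gamma\gamma'}|>1/c$ or $\operatorname{dist}(x_{\gamma\gamma'},\frac12\Z)<c$ contribute $O(cT\mathcal L)$ to the sum in (a) for $g$. For small $c$ the other pairs must contribute $\gg T\mathcal L$. Each of them contributes $O(1)$, which proves (b).

\emph{Part (c).} Let $m_\gamma$ denote the multiplicity, and write $\alpha=\alpha(\sigma)$. If $\omega\ge0$, $g\ge0$ and $g(0)=1$, the numerator in (a) is at least $\sum_\gamma\omega(\gamma/T)m_\gamma$. Since $1_{m_\gamma=1}\ge2-m_\gamma$, the weighted proportion of simple zeros is at least $2-\mathcal G(g)-o(1)$. For $g(x)=(\sin\pi\alpha x/\pi\alpha x)^2$,
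\[
\mathcal G(g)=\frac1\alpha+1-\frac2\alpha\int_0^1\Big(1-\frac a\alpha\Big)(1-a)\,da=1+\frac1{3\alpha^2}.
\]
This $g$ is the square of the Fourier transform of a multiple of an indicator function. Approximating that indicator function, and $1_{[1,2]}$, by smooth functions of slightly smaller support proves (c). \done

\subsection{Recovering prime pairs from the zeros of the Riemann zeta function}
To prove Theorem 3 let $q=1$ and write $E(r,y)$ for \eqref{defE}. The upper bound sieve for $|r|\le y$, and Chebyshev's bound for $|r|>y$, give
\begin{equation}\label{sieve}
E(r,y)\ll y\log(2|r|).
\end{equation}

Suppose first that $E(r,y)=o(y)$ for each $r$. This direction is essentially the calculation of \cite{BK96,Chan}. The derivative in $y$ of $y^{-1}\hat f(\log y)\hat\omega(Tr/y)$ is $O(T^{-2}r^{-2})$. So the sum over $r$ in Lemma E is
\[
\ll\sum_{r\ne0}\frac1{T^2r^2}\int_0^{TM}|E(r,y)|\,dy,
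\]
which tends to $0$ by \eqref{sieve} and dominated convergence.

For the converse fix $r_0\ge1$ and a real smooth $U$ supported in $[1,1+1/(8r_0)]$. For any Schwartz function $\varpi$ put
\[
\mathcal D_T(\varpi)=\frac1T\sum_{r\ne0}\int U(y/T)\,\hat\varpi(Tr/y)\,d_yE(r,y).
\]
Apply the hypothesis and Lemma E with $M=2$ and $\hat f(u)=U(e^{|u|}/T)e^{|u|}/T$. The range $y<1$ is negligible, so $\mathcal D_T(\omega)\to0$ for every admissible $\omega$. Reflecting a real $\omega$ conjugates $\mathcal D_T(\omega)$. By linearity, $\mathcal D_T(\varpi)\to0$ for all smooth $\varpi$ with compact support avoiding $0$.

This extends to all Schwartz functions with $\varpi(0)=0$. Indeed, integration by parts and \eqref{sieve} give, uniformly in $T$,
\[
\mathcal D_T(\varpi)\ll\sum_{r\ge1}\log(2r)\sup_{r/2\le|\xi|\le r}\big(|\hat\varpi(\xi)|+|\xi\hat\varpi'(\xi)|\big).
\]
If $\varpi(0)=0$, then for $\varpi(u)\rho(u/\theta)$ the supremum is $O(\theta^2(1+\theta r)^{-2})$, so the bound is $O(\theta\log(1/\theta))$. For $\varpi(u)(1-\rho(\theta u))$ the bound also tends to $0$ with $\theta$. Removing these two pieces leaves a function of the kind already treated.

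Now choose $\hat\varpi$ smooth, supported in $(r_0-\frac12,r_0+\frac12)$, equal to $1$ on $[r_0-\frac18,r_0]$, and with $\int\hat\varpi=0$. Then $\varpi(0)=0$, and $\hat\varpi(Tr/y)=1_{r=r_0}$ on the support of $U(y/T)$. Hence
\[
\frac1T\sum_nU(n/T)\Lambda(n+r_0)\Lambda(n)\to\fS_1(r_0)\int U.
\]
Rescaling $T$ and using a partition of unity extends this to every smooth $U$ with compact support in $(0,\infty)$. Positivity and \eqref{sieve} then give $E(r_0,y)=o(y)$. Negative shifts follow by symmetry. \done

\section{Generalised primes in short intervals}
It remains to prove Theorem 4, which is trivial for bounded $Q$. Expand the square in the variance. Unless $n$ is within $h+1$ of $0$ or of $X$, the set of $x$ for which both $n$ and $n+r$ lie in $(x,x+h]$ has measure $(h-|r|)_+$. Thus
\[
\frac{Var^{fix}(X,h;F,\chi)}h=\frac1X\sum_{|r|<h}\Big(1-\frac{|r|}h\Big)\sum_{n\le X}a_{n+r}\overline{a_n}\chi(n+r)\overline{\chi(n)}+O\Big(\frac{h^2(\log X)^2}X\Big).
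\]
By the prime number theorem for $F\otimes\overline F$ under GRH, the term $r=0$ is $\log X-1+O(X^{-1/2}(\log X)^3)$. The triangle function has an integrable Fourier transform, so Lemma D applies to the other terms with $H=\lfloor h\rfloor$ and $\|w\|_A\ll1$. This proves the first assertion, and also the case $\deg(F)\ge2$, where $m(F)=0$.

For $F=\zeta$, formula \eqref{DS} gives
\[
\sum_{0<|r|<h}\Big(1-\frac{|r|}h\Big)\fS_q(r)=\frac1{\pi i}\int_{(2)}\zeta(s)\zeta(1+s)A_q(s)\frac{(h/q)^s}{s(s+1)}\,ds.
\]
There is no pole at $s=1$, since $A_q(1)=0$ for $q>1$. On the lines $\Re s=\frac12$ and $\Re s=-\frac14$ there are the bounds $A_q(s)\lesssim1$ and $\zeta(s)\zeta(1+s)\ll|s|^{9/10}$.

If $h\le Q^{1-\epsilon}$, moving the contour to $\Re s=\frac12$ shows that the sum is $\lesssim Q^{-\epsilon/2}$. If $h\ge Q^{1+\epsilon}$, the contour is moved to $\Re s=-\frac14$, where the integral is $\lesssim Q^{-\epsilon/4}$. Near $0$,
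\[
2\zeta(s)\zeta(1+s)A_q(s)=-\frac1s\big(1+(\gamma_0+\log2\pi)s+O_q(s^2)\big),
\]
so the double pole contributes $-\log(h/q)+1-\gamma_0-\log2\pi$. Adding $\log X-1$ completes the proof. \done

\section{Outlook}
Lemma B holds for arbitrary coefficients and does not use GRH. It applies in particular to convolutions of von Mangoldt functions, and so offers a route to the $n$-point correlations of almost every Dirichlet $L$-function beyond the range of \cite{RS}. That would also need Lemma C for such convolutions and an identification of the main terms, neither of which is carried out here.

The exponent $4/3$ arises twice, from the fourth moment \eqref{fourth} and from the short arc bound \eqref{arc}. The family averages suggest that Theorem 1 should hold for $M$ up to $Q^{2-\epsilon}$, which would require improving both. The second regime of the variance for degree at least two begins beyond $h=X^{1/2}$, and remains out of reach of this method.

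\begin{thebibliography}{99}
\bibitem{Bal} S. A. C. Baluyot, On the pair correlation conjecture and the alternative hypothesis, \emph{J. Number Theory} 169 (2016), 183--226.
\bibitem{BK96} E. B. Bogomolny and J. P. Keating, Gutzwiller's trace formula and spectral statistics: beyond the diagonal approximation, \emph{Phys. Rev. Lett.} 77 (1996), 1472--1475.
\bibitem{BK13} E. Bogomolny and J. P. Keating, Two-point correlation function for Dirichlet $L$-functions, \emph{J. Phys. A} 46 (2013), 095202.
\bibitem{BKS} H. M. Bui, J. P. Keating and D. J. Smith, On the variance of sums of arithmetic functions over primes in short intervals and pair correlation for $L$-functions in the Selberg class, \emph{J. London Math. Soc.} 94 (2016), 161--185.
\bibitem{Chan} T. H. Chan, More precise pair correlation conjecture, arXiv:math/0206293.
\bibitem{CL} V. Chandee and Y. Lee, $n$-level density of the low-lying zeros of primitive Dirichlet $L$-functions, arXiv:1706.02848.
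\bibitem{CLLR} V. Chandee, Y. Lee, S.-C. Liu and M. Radziwi\l\l, Simple zeros of primitive Dirichlet $L$-functions and the asymptotic large sieve, \emph{Q. J. Math.} 65 (2014), 63--87.
\bibitem{CK} J. B. Conrey and J. P. Keating, Pair correlation and twin primes revisited, arXiv:1604.06124.
\bibitem{CS} J. B. Conrey and N. C. Snaith, Applications of the $L$-functions ratios conjectures, \emph{Proc. London Math. Soc.} 94 (2007), 594--646.
\bibitem{GM} D. A. Goldston and H. L. Montgomery, Pair correlation of zeros and primes in short intervals, in \emph{Analytic Number Theory and Diophantine Problems}, Birkh\"auser, 1987, 183--203.
\bibitem{HR} H. A. Helfgott and M. Radziwi\l\l, Expansion, divisibility and parity, arXiv:2103.06853.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{KPP} J. Kaczorowski, A. Perelli and J. Pintz, A note on the exceptional set for Goldbach's problem in short intervals, \emph{Monatsh. Math.} 116 (1993), 275--282.
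\bibitem{KS} J. P. Keating and D. J. Smith, Twin prime correlations from the pair correlation of Riemann zeros, arXiv:1903.07057.
\bibitem{LR} J. C. Lagarias and B. Rodgers, Higher correlations and the alternative hypothesis, \emph{Q. J. Math.} 71 (2020), 257--280.
\bibitem{MRT} K. Matom\"aki, M. Radziwi\l\l\ and T. Tao, Correlations of the von Mangoldt and higher divisor functions I. Long shift ranges, \emph{Proc. London Math. Soc.} 118 (2019), 284--350.
\bibitem{Mon} H. L. Montgomery, The pair correlation of zeros of the zeta function, \emph{Proc. Sympos. Pure Math.} 24 (1973), 181--193.
\bibitem{MS} H. L. Montgomery and K. Soundararajan, Primes in short intervals, \emph{Comm. Math. Phys.} 252 (2004), 589--617.
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, On the distribution of reduced residues, \emph{Ann. of Math.} 123 (1986), 311--333.
\bibitem{Oz} A. E. \"Ozl\"uk, On the $q$-analogue of the pair correlation conjecture, \emph{J. Number Theory} 59 (1996), 319--351.
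\bibitem{RS} Z. Rudnick and P. Sarnak, Zeros of principal $L$-functions and random matrix theory, \emph{Duke Math. J.} 81 (1996), 269--322.
\bibitem{Smi} D. Smith, \emph{Statistics of the zeros of $L$-functions and arithmetic correlations}, thesis, University of Bristol, arXiv:1607.03297.
\bibitem{Xu} Y. Xu, Simple zeros of the Riemann zeta-function: a local multiplicity test and long mixed moments, arXiv:2611.34546.
\end{thebibliography}

\end{document}
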